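\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{.5em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmp}{Theorem 1$'$}
\newtheorem*{thmpp}{Theorem 1$''$}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathcal{M}_{0,4}}
\newcommand{\mn}{\mathcal{M}_{0,n}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Dunkl connections on \(\C^2\) and the trace of one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

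\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of de Borbon and Panov that a generic Dunkl connection on \(\C^2\) with poles along four or more lines has no non-zero flat Hermitian form. The obstruction is the trace of the holonomy along a single loop, and one residue calculation detects it.
\end{abstract}

\section{Introduction}

Couwenberg, Heckman and Looijenga \cite{CHL} build K\"ahler metrics of constant holomorphic sectional curvature on complements of hyperplane arrangements out of a \emph{Dunkl connection} and a Hermitian form that is parallel for it. Such forms exist for reflection arrangements. They ask \cite[p.~112]{CHL} whether every Dunkl connection with real exponents has one, and expect that the answer is no.

De Borbon and Panov \cite{dBP} proved that the answer is no already on \(\C^2\). By analyticity, the problem is to find one Dunkl connection without a flat form, and they find it indirectly. Assuming that there is none, they control the irreducibility of the holonomy and the signature of the forms, pass to spherical metrics, and obtain a family of spherical tori that is ruled out by the results of \cite{EMP, MP} on moduli spaces of spherical surfaces.

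In this note we keep the reduction to one connection and replace the whole indirect argument by a second order expansion of one holonomy matrix. The proof uses only linear algebra and basic facts on analytic functions and linear differential equations. It also gives explicit examples, which the argument of \cite{dBP} does not.

\subsection{Main result.}
Let \(z,w\) be linear coordinates on \(\C^2\) and let \(L_j=\{\ell_j=0\}\), \(1\le j\le n\), be distinct lines through the origin. A positive definite Hermitian inner product determines orthogonal projections \(P_j\) with \(\ker P_j=L_j\).

\begin{deff}[{\cite{CHL, dBP}}]
The inner product is a \emph{Dunkl inner product} for the real weights \(a_1,\dots,a_n\) if \(\sum_j a_jP_j\) is a scalar matrix. The associated \emph{Dunkl connection} on \(T\C^2\) is
\begin{equation}\label{eq:dunkl}
\nabla=d-\sum_j a_jP_j\,\frac{d\ell_j}{\ell_j}.
\end{equation}
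\end{deff}

The weights are the traces of the residues. We say that \(\nabla\) \emph{preserves} a Hermitian form if the form is parallel on the complement of the lines. The form is allowed to be indefinite or degenerate.

For \(n\ge4\) we normalize the lines to be
\[
L_1=\{z=0\},\quad L_2=\{w=0\},\quad L_3=\{z=w\},\quad L_{3+k}=\{z=\lambda_kw\}.
\]
Here \(\lambda=(\lambda_1,\dots,\lambda_{n-3})\) varies in the connected manifold \(\mn\) of tuples of distinct points of \(\C\setminus\{0,1\}\). Four lines have a Dunkl inner product for the weights \((1,1,1,1)\), unique up to scale (Proposition \ref{prop:inner}). For \((\lambda,a)\in\m\times\R\) we write \(\nabla_{\lambda,a}\) for the connection \eqref{eq:dunkl} given by this inner product and \(a_1=\dots=a_4=a\).

\begin{theorem}[de Borbon--Panov]\label{thm:main}
For generic \(\lambda\in\m\) and \(a>0\), the only Hermitian form preserved by \(\nabla_{\lambda,a}\) is zero.
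\end{theorem}

\begin{remark}
Generic means outside a proper real analytic subset. We prove both precise versions given in \cite{dBP}: Theorem 1\('\) for four lines with equal weights, and Theorem 1\(''\) for \(n\ge4\) lines with varying weights.
\end{remark}

\begin{proof}[Sketch proof of Theorem \ref{thm:main}]
A matrix in \(SL(2,\C)\) that preserves a non-zero Hermitian form has real trace. If \(\lambda<0\), the four lines make two orthogonal pairs. Along a loop that encloses one pair, the first order term of the holonomy is scalar. After removing a unit scalar, the holonomy is therefore \(M=\Id+a^2X+O(a^3)\) with \(\det M=1\), and so
\[
\tr M=2-a^4\det X+O(a^5).
\]
The residue theorem shows that \(\det X\) is a non-zero real multiple of \((\log|\lambda|+\pi i)^2\), which is not real unless \(\lambda=-1\). This gives one connection without a flat form, and analyticity gives the theorem.
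\end{proof}

\subsection{Outline.}
Section \ref{sec:inner} shows that Dunkl inner products exist, are unique and vary analytically. The result and the convexity method are those of \cite[\S2]{dBP}. They are an instance of the Kempf--Ness principle, see \cite{KLM, dBP26}. We include a short proof to be self-contained.

Section \ref{sec:loop} contains the new step, Proposition \ref{prop:loop}. Its tools are classical. The expansion of monodromy in powers of the residues goes back to Lappo-Danilevsky \cite{LD}, and small weight expansions on the four-punctured sphere are used for other purposes in \cite{HHT}. Reality of traces is a standard test for invariant forms; see \cite{Ada} for unitarity criteria for rank two Fuchsian systems.

Section \ref{sec:proof} passes from one connection to a generic one, and from four lines to \(n\) lines, following \cite[\S5.2 and \S5.7]{dBP}. No result of the cited papers is assumed in the proofs.

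\section{Dunkl inner products}\label{sec:inner}

The aim of this section is the following proposition. We allow zero weights, for use in Section \ref{sec:more}. Let
\[
W=\Big\{(a_1,\dots,a_n)\in\R^n \ :\ 0\le a_j<\sum_{k\ne j}a_k\ \text{ for all } j\Big\}.
\]
Note that every vector in \(W\) has at least three positive entries.

\begin{proposition}\label{prop:inner}
For every \(\lambda\in\mn\) and every weight vector in \(W\) there is a Dunkl inner product, unique up to scale. The projections \(P_j\) depend real analytically on \(\lambda\) and the weights.
\end{proposition}

\begin{proof}
Let \(v_j\) span \(L_j\). On the manifold \(\mathcal H\) of positive definite Hermitian matrices of determinant one, consider
\[
\Phi(H)=\sum_j a_j\log(v_j^*Hv_j).
\]
Given \(H\in\mathcal H\) and an \(H\)-orthonormal basis, let \(H_s\in\mathcal H\) be the form whose matrix in this basis is \(\diag(e^s,e^{-s})\). By the spectral theorem, as the basis varies, the rays \((H_s)_{s\ge0}\) cover \(\mathcal H\) and leave \(H\) in every tangent direction. If \(v_j\) has coordinates \((x_j,y_j)\) in the basis, then
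\begin{equation}\label{eq:phi}
\varphi(s):=\Phi(H_s)=\sum_j a_j\log\big(|x_j|^2e^s+|y_j|^2e^{-s}\big).
\end{equation}

\emph{Critical points.} Let \(S=\sum_j a_jP_j\), formed with \(H\) and written in the same basis. Then
\[
\varphi'(0)=\sum_j a_j\frac{|x_j|^2-|y_j|^2}{|x_j|^2+|y_j|^2}=S_{22}-S_{11}.
\]
Since \(S\) is self-adjoint, this vanishes for all orthonormal bases exactly when \(S\) is scalar. So the critical points of \(\Phi\) are the Dunkl inner products in \(\mathcal H\).

\emph{Uniqueness.} Each logarithm in \eqref{eq:phi} is convex in \(s\). Its second derivative is positive unless \(x_jy_j=0\), which happens for at most two indices. Hence \(\varphi''>0\). It follows that \(\Phi\) has at most one critical point, and that its Hessian there is positive definite.

\emph{Existence.} Take \(H=\Id\) and \(|v_j|=1\). The lines are distinct, so there is \(\varepsilon\in(0,1)\) such that, in any orthonormal basis, \(|x_j|^2\ge\varepsilon\) for all \(j\) except at most one index \(m\). For \(s\ge0\) we get
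\[
\varphi(s)\ \ge\ \Big(\sum_{j\ne m}a_j-a_m\Big)s+\Big(\sum_j a_j\Big)\log\varepsilon .
\]
The coefficient of \(s\) is positive for each \(m\). Thus \(\Phi\to+\infty\) at infinity in \(\mathcal H\), and \(\Phi\) has a minimum.

\emph{Analyticity.} Choose the \(v_j\) to be affine functions of \(\lambda\), so that \(\Phi\) is analytic in \(H\), \(\lambda\) and the weights. The analytic implicit function theorem applies at the non-degenerate critical point, also when some weights are zero.
\end{proof}

\section{The holonomy along one loop}\label{sec:loop}

In this section we prove the following statement, which supplies the examples needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:loop}
Let \(\lambda<0\) with \(\lambda\ne-1\). Then the set of \(a\in\R\) for which \(\nabla_{\lambda,a}\) preserves a non-zero Hermitian form is discrete. In particular, there is no such form when \(a\neq0\) is sufficiently small.
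\end{proposition}

\subsection{Restriction to a line.}\label{sec:line}
Let \(\nabla\) be any Dunkl connection, with \(\sum_j a_jP_j=c\Id\). Taking traces shows that \(c\) is real. Put \(\xi=z/w\) and write \(L_j=\{z=\xi_jw\}\) for \(j\ne2\). In the coordinates \((\xi,w)\), the complement of the lines is \((\C\setminus\{\xi_j\}_{j\neq2})\times\C^*\), and
\[
\sum_j a_jP_j\frac{d\ell_j}{\ell_j}=c\Id\frac{dw}{w}+\sum_{j\ne2}a_jP_j\frac{d\xi}{\xi-\xi_j}.
\]
So \(\nabla\) is flat, and its holonomy is generated by \(e^{2\pi ic}\Id\) and the monodromy of the Fuchsian system
\begin{equation}\label{eq:fuchs}
dY=\Big(\sum_{j\ne2}a_jP_j\frac{d\xi}{\xi-\xi_j}\Big)Y .
\end{equation}
Unit scalars preserve all Hermitian forms. Therefore the forms preserved by \(\nabla\) correspond to the Hermitian matrices \(H\) such that \(M^*HM=H\) for every monodromy matrix \(M\) of \eqref{eq:fuchs}.

\begin{lemma}\label{lem:real}
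If \(M\in SL(2,\C)\) and \(M^*HM=H\) for some \(H\ne0\), then \(\tr M\) is real.
\end{lemma}

\begin{proof}
Add the identities \(M^*H=HM^{-1}\) and \((M^{-1})^*H=HM\). Since \(M+M^{-1}=(\tr M)\Id\), the result is \(\overline{\tr M}\,H=(\tr M)\,H\).
\end{proof}

\subsection{Proof of Proposition \ref{prop:loop}.}\label{sec:calc}
As \(\lambda<0\), the form \(|z|^2-\lambda|w|^2\) is positive definite. It makes \(L_1\perp L_2\) and \(L_3\perp L_4\). Hence \(P_1+P_2=P_3+P_4=\Id\), and this form is the Dunkl inner product. Explicitly,
\begin{equation}\label{eq:PR}
P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
P_3=\frac1{\lambda-1}\begin{pmatrix}\lambda&-\lambda\\1&-1\end{pmatrix},\quad
[P_3,P_1]=\frac1{\lambda-1}\begin{pmatrix}0&\lambda\\1&0\end{pmatrix}.
\end{equation}
Since \(P_4=\Id-P_3\), the substitution \(Y=(\xi-\lambda)^a\,\widetilde Y\) turns \eqref{eq:fuchs} into
\begin{equation}\label{eq:system}
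d\widetilde Y=a\,(P_1\,du+P_3\,dv)\,\widetilde Y,
\qquad du=\frac{d\xi}{\xi},\qquad dv=\frac{d\xi}{\xi-1}-\frac{d\xi}{\xi-\lambda}.
\end{equation}

Let \(D\) be the plane \(\C\) with the ray \(\{-it: t\ge0\}\) removed. Choose a positively oriented simple loop \(\gamma\) in \(D\) that encloses \(1\) and \(\lambda\), and let \(M(a)\) be the monodromy of \eqref{eq:system} along \(\gamma\). The monodromy of \eqref{eq:fuchs} along \(\gamma\) is \(e^{2\pi ia}M(a)\), so any form preserved by \(\nabla_{\lambda,a}\) is invariant under \(M(a)\).

The loop is chosen so that
\[
\oint_\gamma du=\oint_\gamma dv=0 .
\]
By Liouville's formula, \(\det M(a)=\exp\big(a\oint_\gamma (du+dv)\big)=1\). Moreover, the primitives \(u,v\) along \(\gamma\) that vanish at its initial point also vanish at its final point. Put \(F=uP_1+vP_3\). Picard iteration expresses \(M(a)\) as an everywhere convergent power series in \(a\), which begins
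\[
M(a)=\Id+a\oint_\gamma dF+a^2\oint_\gamma (dF)\,F+O(a^3)=\Id+a^2X+O(a^3),
\]
where \(X=\oint_\gamma(dF)F\). We have \(\oint u\,du=\oint v\,dv=0\) and \(\oint v\,du=-\oint u\,dv\), so
\[
X=[P_3,P_1]\oint_\gamma u\,dv .
\]
Up to a constant, \(u\) is the branch of \(\log\xi\) on \(D\) with \(-\pi/2<\arg\xi<3\pi/2\). The residue theorem gives
\[
\oint_\gamma u\,dv=2\pi i\,\big(u(1)-u(\lambda)\big)=-2\pi i\,(\log|\lambda|+\pi i).
\]
Because \(\det M(a)=1\),
\[
\tr M(a)=2-\det(M(a)-\Id)=2-a^4\det X+O(a^5).
\]
By \eqref{eq:PR}, \(\det[P_3,P_1]=|\lambda|/(1+|\lambda|)^2\). Therefore
\begin{equation}\label{eq:trace}
\tr M(a)=2+\frac{4\pi^2|\lambda|}{(1+|\lambda|)^2}\,(\log|\lambda|+\pi i)^2\,a^4+O(a^5).
\end{equation}
The imaginary part of \((\log|\lambda|+\pi i)^2\) is \(2\pi\log|\lambda|\ne0\). So the real analytic function \(a\mapsto\im\tr M(a)\) on \(\R\) is not identically zero, and its zeros are isolated. By Lemma \ref{lem:real}, \(\nabla_{\lambda,a}\) can preserve a non-zero Hermitian form only at these zeros. \qed

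\begin{remark}
The value \(\lambda=-1\) has to be excluded. It gives the reflection arrangement \(B_2\), for which the holonomy is unitary when \(0<a<1/2\) \cite[\S4]{dBP}.
\end{remark}

The expansion is effective, as the next example shows. It is not needed in the rest of the paper.

\begin{example}
For the lines \(zw(z-w)(z+4w)=0\) and \(0<|a|\le10^{-6}\), the Dunkl connection preserves no non-zero Hermitian form.

To see this, let \(\gamma\) be the boundary of \(\{1/2<|\xi|<5,\ -\pi/4<\arg\xi<5\pi/4\}\). It has length less than \(35\) and distance at least \(1/2\) from \(0,1,-4\), so \(\int_\gamma(|du|+|dv|)\le210\). In the operator norm of the Dunkl inner product, the \(k\)-th Picard term is at most \((210|a|)^k/k!\). Hence \(M(a)-\Id=a^2(X+E)\) with \(\|E\|\le2\). Also \(\|X\|=\frac{4\pi}5|\log4+\pi i|<9\), so
\[
|\det(X+E)-\det X|\le2\|X\|\|E\|+\|E\|^2<40 .
\]
As \(|\im\det X|=\frac{32}{25}\pi^3\log4>50\), the trace \(2-a^4\det(X+E)\) of \(M(a)\) is not real.
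\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first state the precise form of the theorem. We then show that one example in an analytic family is enough, and apply this to four lines and to \(n\) lines.

\subsection{Precise statement.}
A subset of a real analytic manifold is a \emph{proper analytic subset} if it is locally the zero set of a real analytic function that does not vanish on any non-empty open set. Such a subset is closed, nowhere dense and of measure zero.

\begin{thmp}
The pairs \((\lambda,a)\) such that \(\nabla_{\lambda,a}\) preserves a non-zero Hermitian form make up a proper analytic subset of \(\m\times\R\).
\end{thmp}

\subsection{One example is enough.}

\begin{lemma}\label{lem:family}
Let \((\nabla_b)_{b\in B}\) be a family of Dunkl connections whose lines and residues depend analytically on a point \(b\) of a connected real analytic manifold \(B\). Let \(Z\) be the set of \(b\) for which \(\nabla_b\) preserves a non-zero Hermitian form. If \(Z\ne B\), then \(Z\) is a proper analytic subset.
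\end{lemma}

\begin{proof}
Given \(b_0\in B\), fix loops that generate the fundamental group of \(\C\setminus\{\xi_j\}_{j\ne2}\). They remain generators for \(b\) near \(b_0\), and the monodromy matrices \(M_1(b),\dots,M_{n-1}(b)\) of \eqref{eq:fuchs} along them are analytic in \(b\). By Section \ref{sec:line}, \(b\in Z\) if and only if the real linear map
\[
T_b:\ H\longmapsto\big(M_k(b)^*HM_k(b)-H\big)_{1\le k\le n-1}
\]
on Hermitian matrices has non-zero kernel. Thus, near \(b_0\), the set \(Z\) is the zero set of the analytic function \(\det(T_b^{\,t}\,T_b)\), where \(T_b\) is written in fixed real bases. By the identity theorem, the interior of \(Z\) is closed as well as open. Since \(B\) is connected and \(Z\ne B\), this interior is empty.
\end{proof}

\begin{proof}[Proof of Theorem 1\('\)]
By Proposition \ref{prop:inner}, the family \(\nabla_{\lambda,a}\) is analytic on \(B=\m\times\R\). By Proposition \ref{prop:loop}, \(Z\ne B\). Apply Lemma \ref{lem:family}.
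\end{proof}

\subsection{More than four lines.}\label{sec:more}
Let \(U\subset W\) be the open convex cone on which all weights are positive. By Proposition \ref{prop:inner}, each point of \(\mn\times U\) determines a unique Dunkl connection.

\begin{thmpp}
For every \(n\ge4\), the Dunkl connections that preserve a non-zero Hermitian form make up a proper analytic subset of \(\mn\times U\).
\end{thmpp}

\begin{proof}
By Proposition \ref{prop:inner} and Lemma \ref{lem:family}, we need only one example. Take \(\lambda_1=-4\) and a loop \(\gamma\) as in Section \ref{sec:calc}. By \eqref{eq:trace} we can fix \(a>0\) such that \(\tr M(a)\notin\R\). Place the remaining points \(\lambda_2,\dots,\lambda_{n-3}\) outside \(\gamma\), and use the weights \((a,a,a,a,t,\dots,t)\). These lie in \(W\) for \(0\le t\le a\), and in \(U\) for \(0<t\le a\).

Write the monodromy of \eqref{eq:fuchs} along \(\gamma\) as \(e^{2\pi ia}N_t\). The only poles inside \(\gamma\) are \(1\) and \(\lambda_1\), each with residue of trace \(a\), so \(\det N_t=1\) by Liouville's formula. By Proposition \ref{prop:inner}, \(N_t\) is continuous in \(t\in[0,a]\) and \(N_0=M(a)\). Hence \(\tr N_t\notin\R\) for small \(t>0\), and Lemma \ref{lem:real} shows that the corresponding connection preserves no non-zero Hermitian form.
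\end{proof}

\end{document}
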